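\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bR}{\mathbf{R}}
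\newcommand{\hh}{\mathrm{HH}}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\p}{\partial}

\begin{document}
\title{Unfolding of Orbifold LG B-models and the McKay Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variation of semi-infinite Hodge structures on the universal noncommutative unfolding of an orbifold Landau--Ginzburg B-model $(W,G)$. We identify it, in all deformation directions, with the polyvector field B-model of any projective crepant resolution that satisfies the derived McKay correspondence. This covers every $W$ with isolated critical points and every projective crepant resolution of $\C^n/G$, when $G\subset\SL(n,\C)$ is diagonal or symplectic, or $n\le3$. For $n\le 3$ the even part of the unfolding is an ordinary family of Landau--Ginzburg models, and this range is sharp. For all finite $G\subset\SL(2,\C)$ we give the family explicitly, prove generic semisimplicity, and match the polarizations.
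\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a smooth connected complex affine variety of dimension $n$ with a nowhere vanishing volume form. Let $G$ be a finite group of automorphisms of $Z$ preserving this form, and let $W$ be an invariant function with finitely many critical points. Put $A=\cO(Z)$. The orbifold Landau--Ginzburg (LG) B-model of the triple $(A,W,G)$ is the crossed product $A[G]$ with curvature $W$, written $A_W[G]$. These assumptions are in force throughout. The basic case is $Z=\C^n$ with $G\subset\SL(n,\C)$.

For trivial $G$, deforming this curved algebra amounts to unfolding $W$. Saito \cite{Sai} equipped the base of the unfolding with a Gauss--Manin system, from which Frobenius manifolds are built. Barannikov \cite{Bar} abstracted it into the notion of a variation of semi-infinite Hodge structures (VSHS). For nontrivial $G$ the twisted sectors also deform the product of $A[G]$, and the VSHS is given by cyclic homology with Getzler's connection \cite{Get}. On the other hand, a crepant resolution $\pi\colon Y\to X=Z/G$ gives a commutative LG model $(Y,W_Y=\pi^*W)$, whose B-model is built from polyvector fields \cite{BK,LLS,LW}. One expects the two theories to agree.

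He, Li and Li \cite{HLL} constructed the orbifold VSHS for invertible $W$ in two variables and diagonal $G$. They showed by a direct calculation that the VSHS of $(x^{2k}+y^2,\Z_2)$ is that of the $D_{k+1}$ singularity on the resolution, and they proposed to extend this to general triples $(A,W,G)$. Tu \cite{T2} then constructed a categorical VSHS in any dimension. Basalaev--Rarovskii \cite{BR} and Basalaev \cite{Bas} identified the orbifold theories of ADE singularities with ordinary ones. He and Li \cite{HL} proved mirror symmetry and generic semisimplicity for $x^p+y^q$ with diagonal groups.

We say that a projective crepant resolution $Y$ satisfies \emph{condition} (DM) if there is an $A^G$-linear exact equivalence $D^b(\operatorname{mod}A[G])\simeq D^b(\operatorname{coh}Y)$. This is known in the following cases.
\begin{itemize}
\item $n\le3$ and $Y$ is the $G$-Hilbert scheme of $Z$ \cite{BKR}.
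\item $Z=\C^n$, $G\subset\SL(n,\C)$, and $Y$ is \emph{any} projective crepant resolution, provided that $n\le3$ \cite{BKR,CI,Yam}, or $G$ is abelian \cite[Theorem 2]{Kaw}, or $G\subset\Sp(n,\C)$ \cite{BeK}.
\end{itemize}
These equivalences are $A^G$-linear, being composites of functors with kernels on fibre products over $X$. We prove the following (Theorems \ref{thm:smooth}, \ref{thm:mckay}, \ref{thm:classical} and \ref{thm:ss}).

\begin{mthm}
The moduli space $\cM$ of miniversal deformations of $A_W[G]$ is a smooth formal supermanifold carrying a VSHS. Let $Y$ satisfy {\rm(DM)}, for instance in any of the cases above.
\begin{enumerate}
\item There is an isomorphism of $\cM$ with the moduli space of the polyvector field B-model of $(Y,W_Y)$. It lifts to an isomorphism of the two VSHS's, including the connection in the direction of the cyclic parameter $u$.
\item If $n\le3$, the even part of $\cM$ is the base of a formal deformation $(\cY,\cW)$ of the pair $(Y,W_Y)$. Over it, the orbifold VSHS is the twisted de Rham cohomology of $(\cY,\cW)$ with its Gauss--Manin connection. For each $n\ge4$ there are examples with no such deformation.
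\item If $Z=\C^n$ and $G\subset\Sp(n,\C)$, in particular if $G$ is any finite subgroup of $\SL(2,\C)$, the VSHS is generically semisimple. The isomorphism in {\rm(1)} then matches any polarizations of the two sides, up to constant factors on direct summands.
\end{enumerate}
\end{mthm}

Thus for diagonal groups, the class considered in \cite{HLL}, the correspondence holds for every dimension, every $W$ and every projective crepant resolution. The potential need not be invertible or quasi-homogeneous, and the critical locus of $W_Y$ may have positive dimension. The isomorphism of \cite{HLL} is recovered in Corollary \ref{cor:AD}.

Smoothness is known in the categorical setting, by work of Iwanari and Tu (see \cite{T2}); we include a proof for the curved algebra. The McKay equivalence for matrix factorizations is due to Quintero V\'elez \cite{Q}, and Morita invariance of the categorical VSHS to Sheridan \cite{She}. Part (1) also needs a passage from Hochschild complexes to geometry, on a non-compact and non-affine variety and in all directions. The closest results are those of Shklyarov \cite{Shk} and Tu \cite{T1} for isolated singularities, and of Tu \cite{T3} for families of projective varieties. Like Tu, we use formality. Its compatibility with the connection was proved for Poisson deformations by Cattaneo, Felder and Willwacher \cite{CFW}; we derive the version we need by adjoining one variable.

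Two questions remain. We expect (1) for every crepant resolution, but we have not been able to remove (DM), which is open in general for $n\ge4$. Also, we compare polarizations only in the situation of (3).

\section{Preliminary}

We work over $\C$, with cohomological gradings and the Koszul sign rule. For a graded space $N$, let $N^c$ be the $\Z_2$-graded space of series $\sum_kx_k$ with $x_k\in N^k$ and $x_k=0$ for $k\gg0$. Let $R=\C[[t_1,\dots,t_m]]$, where each $t_i$ is even or odd. We write $\m$ for its maximal ideal and $R_k$ for its part of degree $k$, and we put $N\hot R=\prod_kN\otimes R_k$.

We often argue by \emph{leading terms}. Suppose that two differentials and a chain map between them are altered by terms of lower degree. If the original map is a quasi-isomorphism, so is the altered map on the spaces $N^c$, because a cycle in the cone can be killed degree by degree from the top. Likewise, a map of complete complexes that is a quasi-isomorphism modulo $u$ and $\m$ is a quasi-isomorphism.

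\subsection{Calculi and their VSHS's}
Let $\cC$ be a small dg category, linear over a commutative algebra containing $W$. Its \emph{Hochschild calculus} consists of:
\begin{itemize}
\item the dg Lie algebra $(\g,\delta)$ of normalized Hochschild cochains over $\C$, shifted by one;
\item the mixed complex $(M,b,B)$ of normalized chains, with the action $L$ of $\g$;
\item the Maurer--Cartan element $w=-W\,\mathrm{id}\in\g^{-1}$.
\end{itemize}
For $\cC=A[G]$, the space $\g^c$ is the direct sum of the spaces of cochains, and $M^c$ is the product of the spaces of chains. Twisted by $w$, they are the compact type complexes of $A_W[G]$ used in \cite{HLL}, whose signs we follow.

The \emph{geometric calculus} of a smooth variety $Y$ with a function $W$ is
\[
\g=\cA^{0,\bullet}(Y,\wedge^\bullet T_Y)[1],\qquad M=\cA^{0,\bullet}(Y,\Omega_Y^{-\bullet}),\qquad \delta=b=\bar\p,\quad B=\p,\quad w=-W.
\]
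For a $p$-vector field $\phi$, let $I_\phi$ be $(-1)^p$ times contraction with $\phi$, and put $L_\phi=-[\p,I_\phi]$. Thus $L_w=dW\wedge$.

In either case, a \emph{family} over $R$ is an odd element $\gamma\in\g^c\hot\m$ such that $w+\gamma$ is Maurer--Cartan. Put $\delta_\gamma=\delta+[w+\gamma,-]$ and $D_\gamma=b+L_{w+\gamma}+uB$, and define
\[
\cK_\gamma=H(\g^c\hot R,\delta_\gamma),\qquad
\cE_\gamma=H(M^c[[u]]\hot R,D_\gamma),\qquad
\cH_\gamma=H(M^c((u))\hot R,D_\gamma).
\]
The subscript $0$ refers to $R=\C$ and $\gamma=0$. Parity in $\cK_\gamma$ refers to the unshifted degree.

In the Hochschild case let $I_\phi=\bm b\{\phi\}+u\bm B\{\phi\}$ be Getzler's contraction for the deformed products \cite{Get} (see also \cite{HLL,She}). Modulo $u$ it is the cap product. With a suitable normalization of signs, the Cartan formula
\begin{equation}\label{eq:cartan}
[D_\gamma,I_\phi]=-uL_\phi-I_{\delta_\gamma\phi}
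\end{equation}
holds in both cases. Let $\mathsf N$ be the degree operator. For $v\in\operatorname{Der}R$ put
\begin{equation}\label{eq:conn}
\nabla_v=v-u^{-1}I_{v(\gamma)},\qquad
\nabla_{u\p_u}=u\p_u+\tfrac12\mathsf N-u^{-1}I_\kappa,\qquad \kappa=\tfrac12(\mathsf N-1)(w+\gamma).
\end{equation}
The operators $\nabla_v$ define a flat connection on $\cH_\gamma$. This is Getzler's theorem in the Hochschild case, and is immediate in the geometric case. The second operator is the usual $u$-connection (cf.\ \cite{Shk,T2}). The \emph{VSHS of $\gamma$} is $\cE_\gamma\to\cH_\gamma$ together with the operators \eqref{eq:conn}.

The $u$-connection can be recovered from the others. Adjoin an even variable $\lambda$ to $R$, and put
\[
w+\gamma^\lambda=e^{\lambda(\mathsf N-1)/2}(w+\gamma),\qquad \rho=e^{\lambda(u\p_u+\mathsf N/2)}.
\]
Then $\gamma^\lambda$ is a family, $\rho D_\gamma=e^{\lambda/2}D_{\gamma^\lambda}\rho$, and $\nabla_{u\p_u}x=\nabla_{\p_\lambda}(\rho x)|_{\lambda=0}$. Every chain map $\Phi_\gamma$ used below is built from homogeneous operations, and so satisfies $\rho\Phi_\gamma=\Phi_{\gamma^\lambda}\rho$. It will therefore suffice to check compatibility with the $\nabla_v$.

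\subsection{Horizontal sections}
Let $s$ be an even variable. Let $\widetilde M$ be the chain complex of $\cC[s]$ over $\C$ in the Hochschild case, and $M\otimes\Omega^{-\bullet}_{\C[s]}$ in the geometric case. Write $\widetilde M_k$ for the part of total degree $k$ in $s$ and $ds$, so that $\widetilde M_0=M$.

For a family $\gamma=\sum\gamma_k$ with $\gamma_k\in\g^c\otimes R_k$, put $\tilde\gamma=\sum s^k\gamma_k$, extended $\C[s]$-multilinearly. Setting $s=1$ and $ds=0$ gives a chain map
\[
p\colon\ \widetilde P=\Big(\prod_k\widetilde M_k^c((u))\otimes R_k,\ D_{\tilde\gamma}\Big)\longrightarrow\big(M^c((u))\hot R,\ D_\gamma\big).
\]
The next lemma is a form of Goodwillie's argument \cite{Goo}.

\begin{lem}\label{lem:hor}
We have $\cH_\gamma\cong\cH_0\hot R$, and the horizontal elements are exactly the classes $[pz]$ of cycles $z\in\widetilde P$. The first assertion also holds for Maurer--Cartan elements over $R/\m^{k}$.
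\end{lem}

\begin{proof}
Regard $E=s\p_s$ as a $1$-cochain, or as a vector field. Then $L_E=k$ on $\widetilde M_k$. By \eqref{eq:cartan} for $\gamma=0$, the complex $\widetilde M_k^c((u))$ is acyclic for $k>0$. So $\widetilde P\to M^c((u))$ is a quasi-isomorphism. Lifting a basis of $\cH_0$ to cycles of $\widetilde P$ and applying $p$ gives a chain map $\cH_0\hot R\to M^c((u))\hot R$. It is a quasi-isomorphism modulo $\m$, hence a quasi-isomorphism. The same argument works over $R/\m^k$.

Let $e=\sum t_i\p_{t_i}$. We have $\delta_{\tilde\gamma}E=-\sum ks^k\gamma_k$ and $pL_E=ep$. For a cycle $z$, formula \eqref{eq:cartan} therefore gives
\[
u\nabla_e(pz)=-D_\gamma(pI_Ez).
\]
So our basis is killed by $\nabla_e$, and the kernel of $\nabla_e$ consists exactly of the classes $[pz]$. Since $\nabla$ is flat, every element of $\cH_0$ has a horizontal extension. This extension is killed by $\nabla_e$, so it is the corresponding class $[pz]$.
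\end{proof}

Consequently, \emph{an $R[[u]]$-linear chain map that lifts to the complexes $\widetilde P$ intertwines the connections}. A gauge transformation $e^{L_\xi}$ lifts to $e^{L_{\tilde\xi}}$, so gauge equivalent families have isomorphic VSHS's.

\subsection{Comparisons}
A family is \emph{miniversal} if its linear coefficients form a basis of $\cK_0$. If such a family exists, we say that the moduli space $\cM=\operatorname{Spf}R$ is smooth. The usual induction on the order then shows that every family is gauge equivalent to a pull-back of it. In particular $\cM$ and its VSHS are unique up to isomorphism.

A \emph{comparison} of two calculi is an $L_\infty$ quasi-isomorphism $f\colon(\g_1^c,\delta_0)\to(\g_2^c,\delta_0)$ such that $\gamma$ and $f(\gamma)$ have isomorphic VSHS's for every family $\gamma$. Quasi-isomorphisms identify deformation functors. So a zigzag of comparisons preserves smoothness, and identifies the moduli spaces together with their VSHS's.

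The simplest comparisons are \emph{strict}. Here $f$ is a map of dg Lie algebras preserving $w$, and there is a map of chains, in either direction, intertwining $b,B,L$ and $I$. It is then enough that both maps be quasi-isomorphisms after twisting by $w$. By leading terms, it is also enough that they be so before twisting.

\section{Deformation Theory}

Put
\[
\mu=\dim\Big(\bigoplus_{g\in G}\Omega^{\rm top}(Z^g)\big/\,dW\wedge\Omega^{{\rm top}-1}(Z^g)\Big)_G,
\]
where the top degree is taken on each component of the fixed locus $Z^g$.

\begin{thm}\label{thm:smooth}
The moduli space $\cM$ of $A_W[G]$ is smooth. For every family $\gamma$, the modules $\cE_\gamma$ and $\cK_\gamma$ are free of rank $\mu$ over $R[[u]]$ and $R$ respectively, compatibly with base change. For a miniversal family there is $\zeta\in\cE_\gamma$ such that $v\mapsto u\nabla_v\zeta$ is an isomorphism $\operatorname{Der}R\to\cE_\gamma/u\cE_\gamma$.
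\end{thm}

\begin{proof}
Consider the map $M\to\big(\bigoplus_g\Omega^{-\bullet}(Z^g)\big)_G$ given by
\[
a_0g_0[a_1g_1|\cdots|a_pg_p]\longmapsto\frac1{p!}\,a_0\,d({}^{g_0}a_1)\wedge\cdots\wedge d({}^{g_0\cdots g_{p-1}}a_p)\big|_{Z^{g_0\cdots g_p}}.
\]
It is a quasi-isomorphism of mixed complexes \cite{Bara}, and it carries $L_w$ to $dW\wedge$. By invariance, a critical point of $W|_{Z^g}$ is a critical point of $W$. So on each component of $Z^g$ the Koszul complex of $dW$ has cohomology only in the top degree. Thus $H=H(M^c,b+L_w)$ has dimension $\mu$. On each component the $u$-adic spectral sequence degenerates by parity, so $\dim_{\C((u))}\cH_0=\mu$.

Since $G$ preserves the volume form, $A[G]$ is Calabi--Yau. There is thus a class $\omega\in\hh_n(A[G])$ with
\begin{equation}\label{eq:vdb}
\cap\,\omega\colon\hh^k(A[G])\xrightarrow{\ \sim\ }\hh_{n-k}(A[G])
\end{equation}
for all $k$ \cite{VdB,Far}. As $\hh_j(A[G])=0$ for $j>n$, we can extend $\omega$ to a cycle of $(M^c,b+L_w)$ by adding longer chains. By leading terms, cap product with this cycle is an isomorphism $\cK_0\to H$.

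Now let $w+\gamma$ be Maurer--Cartan over $S=R/\m^{k+1}$. By the perturbation lemma, $(M^c[[u]]\otimes S,D_\gamma)$ is $S[[u]]$-linearly homotopy equivalent to $H\otimes S[[u]]$ with some differential. After inverting $u$, its cohomology has dimension $\mu\dim S$ over $\C((u))$, by Lemma \ref{lem:hor}. So that differential is zero, $\cE_\gamma$ is free, and $\omega$ lifts to some $\zeta\in\cE_\gamma$. By \eqref{eq:cartan}, the map $\phi\mapsto I_\phi\zeta$ modulo $u$ is a chain map up to sign. It is a quasi-isomorphism modulo $\m$, so $\cK_\gamma\cong\cE_\gamma/u\cE_\gamma$ is free of rank $\mu$. Counting dimensions in the long exact sequence shows that
\begin{equation}\label{eq:inj}
\cK_0\otimes R_k\longrightarrow\cK_\gamma\quad\text{is injective.}
\end{equation}

We construct a miniversal family by the $T^1$-lifting argument of Ran and Kawamata. Suppose $\gamma$ is a polynomial of degree at most $k$ that solves the Maurer--Cartan equation modulo $\m^{k+1}$. Let $o\in\g^c\otimes R_{k+1}$ be the next term of the equation; it is a $\delta_0$-cocycle. Differentiating gives $\p_{t_i}o\equiv\pm\delta_\gamma(\p_{t_i}\gamma)$ modulo $\m^{k+1}$. By \eqref{eq:inj}, $[\p_{t_i}o]=0$ in $\cK_0\otimes R_k$ for all $i$. Hence $[o]=0$, and $\gamma$ extends to the next order.

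Passing to the limit gives the assertions over $R$. For a miniversal family, $v\mapsto[v(\gamma)]$ is an isomorphism $\operatorname{Der}R\to\cK_\gamma$ by Nakayama's lemma. This gives the last assertion.
\end{proof}

\section{The McKay Correspondence}

Let $\pi\colon Y\to X$ be a projective crepant resolution. The volume form trivializes the canonical bundle of $Y$. The regular forms on $Y$ are exactly the invariant forms on $Z$ \cite[\S1]{Ste}. Contracting with the volume form, we obtain
\begin{equation}\label{eq:ext}
H^0(Y,\wedge^pT_Y)=H^0(Z,\wedge^pT_Z)^G.
\end{equation}
If $z\in Z$ is not critical, averaging gives an invariant vector field $\xi$ with $\xi(W)(z)\ne0$. It lifts to $Y$ by \eqref{eq:ext}. So the critical locus of $W_Y$ lies over finitely many points of $X$, and is proper.

\begin{thm}\label{thm:mckay}
If $Y$ satisfies {\rm(DM)}, the Hochschild calculus of $A_W[G]$ and the geometric calculus of $(Y,W_Y)$ are joined by a zigzag of comparisons. In particular their moduli spaces are isomorphic, compatibly with the VSHS's.
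\end{thm}

The proof has two steps. The first is a version of Morita invariance.

\begin{lem}\label{lem:morita}
In each of the following cases, the Hochschild calculi of two $A^G$-linear dg categories are joined by strict comparisons. The maps involved are $A^G$-linear quasi-isomorphisms before twisting by $w$.
\begin{enumerate}
\item One is a full subcategory of the other, and generates it under shifts, cones and summands.
\item They are dg algebras related by an $A^G$-linear quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), restriction of cochains and inclusion of chains intertwine all the operations. They are quasi-isomorphisms by \cite[\S5]{K2}.

In case (2), let $f\colon\Lambda\to\Lambda'$ be the given map, and assume first that it is surjective. Let $\g''\subset\g(\Lambda)$ consist of the cochains that descend to $\Lambda'$. It is a dg Lie subalgebra containing $w$. As a complex, it is the fibre product of
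\[
\g(\Lambda)\longrightarrow \bar C^\bullet(\Lambda,\Lambda')[1]\longleftarrow\g(\Lambda').
\]
Both arrows are quasi-isomorphisms, by the complete filtration by arity, and the first is surjective. So $\g''$ maps quasi-isomorphically to both $\g(\Lambda)$ and $\g(\Lambda')$. The quasi-isomorphism $M(\Lambda)\to M(\Lambda')$ intertwines the operations of $\g''$.

For general $f$, form the path algebra $\Lambda\times_{\Lambda'}(\Lambda'\otimes\Omega_{\C[t]})$, using evaluation at $t=0$. The projection to $\Lambda$ and evaluation at $t=1$ are surjective quasi-isomorphisms onto $\Lambda$ and $\Lambda'$.
\end{proof}

For the second step, fix a very ample line bundle $\cO(1)$ on $Y$. In the appendix we construct an $A^G$-linear dg enhancement of $D^b(\operatorname{coh}Y)$. Let $\cC$ be its full subcategory on $\cO,\cO(1),\dots,\cO(n)$. These objects generate \cite[Theorem 4]{Orl}. The following is proved in the appendix.

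\begin{prop}\label{prop:geom}
Suppose that, for every $k$, $\hh^k(\cC)$ and $\hh_{n-k}(\cC)$ are isomorphic finitely generated $A^G$-modules. Then the Hochschild calculus of $(\cC,W)$ and the geometric calculus of $(Y,W_Y)$ are joined by a zigzag of comparisons. Moreover, $\hh_j(\cC)\cong\bigoplus_{p-q=j}H^q(Y,\Omega_Y^p)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mckay}]
Let $P$ be a bounded complex of vector bundles corresponding to the module $A[G]$ under (DM), and let $\Lambda$ be its dg endomorphism algebra. The object $P$ generates. The cohomology of $\Lambda$ is the $A^G$-algebra $A[G]^{\rm op}\cong A[G]$, in degree zero. Apply Lemma \ref{lem:morita} to
\[
A[G]\longleftarrow\tau_{\le0}\Lambda\longrightarrow\Lambda\ \subset\ \cC\cup\{P\}\ \supset\ \cC.
\]
This joins the calculi of $A[G]$ and $\cC$. It also shows, by \eqref{eq:vdb}, that $\cC$ satisfies the hypothesis of Proposition \ref{prop:geom}, which finishes the proof.
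\end{proof}

\section{Examples: Low Dimensions and Symplectic Groups}

In this section $Y$ satisfies (DM), and we use the geometric calculus.

\subsection{Commutative unfoldings}
Let $\kk\subset\g$ be the Dolbeault complex of $T_Y\xrightarrow{[w,-]}\cO_Y$, regraded so that these sheaves lie in degrees $0$ and $1$. Its Maurer--Cartan elements consist of a Beltrami differential and a function. They describe the formal deformations $(\cY,\cW)$ of the pair $(Y,W_Y)$, and we call such families \emph{classical}.

A Beltrami differential over $R$ is locally gauge trivial. So for a classical family $\gamma$, the complex $(M[[u]]\hot R,D_\gamma)$ is the Dolbeault resolution of the relative twisted de Rham complex, and
\begin{equation}\label{eq:dR}
\cE_\gamma=\mathbb H^\bullet\big(\cY,(\Omega^\bullet_{\cY/R}[[u]],\ ud+d\cW\wedge)\big).
\end{equation}
In the same way, the absolute twisted de Rham complex is resolved by $M[[u]]\hot\Omega^\bullet_R$ with differential $D_\gamma+u\sum dt_i\,\nabla_{\p_{t_i}}$. Hence $\nabla$ is the Gauss--Manin connection on \eqref{eq:dR}. Let $\cM^{\rm ev}\subset\cM$ be the locus where the odd coordinates vanish.

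\begin{thm}\label{thm:classical}
If $n\le3$, the restriction of the miniversal family to $\cM^{\rm ev}$ is gauge equivalent to a classical family. The VSHS of $A_W[G]$ over $\cM^{\rm ev}$ is therefore \eqref{eq:dR}. For every $n\ge4$ there is an example, with $G$ diagonal, in which classical families do not span the tangent space of $\cM^{\rm ev}$.
\end{thm}

\begin{proof}
Since $\hh_j(A[G])=0$ for $j<0$, Proposition \ref{prop:geom} gives $H^q(Y,\Omega_Y^p)=0$ for $q>p$. Thus
\begin{equation}\label{eq:van}
H^q(Y,\cO_Y)=0\quad(q>0),\qquad H^q(Y,\wedge^pT_Y)=0\quad(p+q>n).
\end{equation}
Analytic cohomology is obtained from algebraic cohomology by analytification over $X$, which is exact, so we do not distinguish them.

The filtration by polyvector degree gives a spectral sequence converging to $\cK_0$, with $E_1^{p,q}=H^q(Y,\wedge^pT_Y)$ and $d_r\colon E_r^{p,q}\to E_r^{p-r,q-r+1}$. By \eqref{eq:ext}, the row $q=0$ is the invariant part of the Koszul complex of $W$ on $Z$. It contributes only $E_2^{0,0}=\jac(W)^G$. By \eqref{eq:van} we also have
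\begin{equation}\label{eq:ses}
0\to\jac(W)^G\to H^1(\kk)\to H^1(Y,T_Y)\to0,\qquad H^2(\kk)=H^2(Y,T_Y).
\end{equation}

Let $n\le3$. The only even terms of $E_2$ lie at $(0,0)$ and $(1,1)$, so $H^1(\kk)\to\cK_0^{\rm ev}$ is surjective. The differentials into the position $(1,2)$ start from subquotients of $H^{r+1}(Y,\wedge^{r+1}T_Y)$ with $r\ge1$, and these vanish. So $H^2(\kk)\to\cK_0$ is injective. Obstructions for $\kk$ map to obstructions for $\g$, which vanish because $\cM$ is smooth. Thus $\kk$ is unobstructed. Choose classes in $H^1(\kk)$ that map to a basis of $\cK_0^{\rm ev}$, and extend them to a classical family. Its classifying map is an isomorphism onto $\cM^{\rm ev}$.

For $n\ge4$, let $G=\Z_4$ act by scalars on the first four coordinates of $\C^n$, and take
\[
W=\sum_{i\le4}x_i^4+\sum_{i>4}x_i^2,\qquad Y=K_{\mathbb P^3}\times\C^{n-4}.
\]
On $\mathbb P^3$, all twists of $\cO$ and of the tangent bundle have vanishing $H^1$. Hence $H^1(Y,T_Y)=0$, and $H^1(\kk)=\jac(W)^G$ has dimension $1+19+1=21$. The three twisted sectors have codimension $4$ and add three even classes, so $\dim\cM^{\rm ev}=24$.
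\end{proof}

In two variables the family is algebraic. Let $G\subset\SL(2,\C)$ be any finite subgroup, and let $\mathfrak h$ be the Cartan subalgebra of the corresponding ADE type. Let $\cX\subset\C^3\times\mathfrak h$ be the pull-back to $\mathfrak h$ of the semiuniversal deformation of $\C^2/G$, and let $\cY\to\cX$ be its simultaneous resolution. The Kodaira--Spencer map $\mathfrak h\to H^1(Y,T_Y)$ is an isomorphism \cite{BW}.

\begin{coro}\label{cor:two}
Choose polynomials $\widehat W,\phi_1,\dots,\phi_l$ on $\C^3$ that restrict to $W$ and to representatives of a basis of $\jac(W)^G$. Then $\cM$ is the formal neighbourhood of the origin in $\mathfrak h\times\C^l$, and the VSHS of $A_W[G]$ is \eqref{eq:dR} for the family
\[
\Big(\cY\times\C^l,\ \ \cW=\widehat W+\sum_i\tau_i\phi_i\Big).
\]
\end{coro}

\begin{proof}
For $n=2$ we have $\wedge^2T_Y\cong\cO_Y$. The spectral sequence above then has only the terms $\jac(W)^G$ and $H^1(Y,T_Y)$ in $E_2$, so $\cK_0=H^1(\kk)$. By \eqref{eq:ses}, the displayed family is miniversal.
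\end{proof}

For instance, the orbifold $(x^{ra}+y^{rb},\Z_r)$ of \cite{HL} is computed by the function $\xi^a+\eta^b+\sum\tau_i\phi_i$ on the simultaneous resolution of the surfaces $\xi\eta=\prod_{j=1}^r(z-c_j)$, where $\sum c_j=0$.

\begin{coro}\label{cor:AD}
Let $f(\xi,\bm y)$ be a polynomial such that $f(x^2,\bm y)$ has finitely many critical points, and let $\Z_2$ act by $(x,z,\bm y)\mapsto(-x,-z,\bm y)$. Then the models
\[
\big(f(x^2,\bm y)+z^2,\ \Z_2\big)\qquad\text{and}\qquad\big(f(\xi,\bm y)+\xi\eta^2,\ \{1\}\big)
\]
have isomorphic moduli spaces and VSHS's. The case $f=\xi^k$ is the isomorphism of \cite{HLL}.
\end{coro}

\begin{proof}
Take $Y=T^*\mathbb P^1\times\C^{n-2}$. In the chart $U$ with $(\xi,\eta)=(x^2,z/x)$ we have $W_Y=f(\xi,\bm y)+\xi\eta^2$. In the other chart $W_Y=f(\xi'\eta'^2,\bm y)+\xi'$, which has no critical points on $Y\setminus U=\{\eta'=0\}$. So the critical locus is proper and contained in $U$, hence finite. The complexes twisted by $w$ are locally acyclic away from it, so restriction to $U$ is a strict comparison. Now apply Theorem \ref{thm:mckay} to the orbifold, and to $U$ with the trivial group.
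\end{proof}

\subsection{Semisimplicity and polarizations}
Let $Z=\C^n$ and $G\subset\Sp(n,\C)$. All fixed spaces have even codimension, so $\cM=\cM^{\rm ev}$.

The wedge product makes $\cK_\gamma$ a commutative algebra, acting on $\cE_\gamma/u\cE_\gamma$ by $I$. For a miniversal family it is the algebra of the operators $u\nabla_v$ modulo $u$. By Theorems \ref{thm:smooth} and \ref{thm:mckay}, $\cE_\gamma/u\cE_\gamma$ is then free of rank one over $\cK_\gamma$. The VSHS is \emph{generically semisimple} if $\cK_\gamma\otimes_R\operatorname{Frac}R$ is a product of fields.

A \emph{polarization} is a perfect $R$-bilinear pairing $\cE_\gamma\times\cE_\gamma\to R[[u]]$ that is sesquilinear for $u\mapsto-u$ and flat for \eqref{eq:conn}.

\begin{thm}\label{thm:ss}
If $G\subset\Sp(n,\C)$ and $\C^n/G$ has a projective crepant resolution, the VSHS of $A_W[G]$ is generically semisimple. Given two polarizations of it, the VSHS is a direct sum of summands on each of which they differ by a nonzero constant.
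\end{thm}

\begin{proof}
By \cite{Nam}, there is a smooth deformation $\cY\to H^2(Y,\C)$ of $Y$, projective over an affine deformation $\cX$ of $X$, such that $\cY_c\to\cX_c$ is an isomorphism for general $c$. Choose generators $x_1,\dots,x_N$ of $\cO(\cX)$ and a lift $\widehat W$ of $W$. Pull the family back to $S=H^2(Y,\C)\times\C^N$, and put $\cW=\widehat W+\sum a_ix_i$. By Sard's theorem there is a nonzero $h\in\cO(S)$ such that, where $h\ne0$, the fibres are affine and $\cW$ has only nondegenerate critical points on them.

Let $K$ be the hypercohomology of the relative Koszul complex $(\wedge^\bullet T_{\cY/S},\iota_{d\cW})$. It is a graded algebra, finite over the coordinate ring of the affine family. The algebra $K[h^{-1}]$ lies in degree zero and is \'etale over $S$. So $K$ modulo its $h$-torsion is a reduced finitely generated commutative algebra.

Let $\gamma'$ be the classical family obtained by completing at $0\in S$, with base ring $R'$. By the theorem on formal functions, and GAGA on the proper critical locus, $\cK_{\gamma'}$ is the completion of $K$ along the maximal ideal of $0$. It is free over $R'$ by Theorems \ref{thm:smooth} and \ref{thm:mckay}, so the $h$-torsion of $K$ dies in it. Completions of reduced finitely generated $\C$-algebras are reduced. Thus $\cK_{\gamma'}$ is reduced, and its discriminant over $R'$ is nonzero.

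Gauge transformations preserve the wedge product. So the algebra $\cK_{\gamma'}$ is a base change of $\cK_\gamma$, for $\gamma$ miniversal. Hence $\cK_\gamma$ has nonzero discriminant, which is generic semisimplicity. In particular $\cK_\gamma$ is reduced.

Two polarizations differ by a horizontal automorphism $T$ of $\cE_\gamma$. The traces of the powers of $T$ are killed by all $v$ and by $u\p_u$, so its characteristic polynomial has constant coefficients. Its generalized eigenspaces are therefore direct summands of the VSHS, and it remains to show that the nilpotent part $T_{\rm nil}$ vanishes.

If not, write $T_{\rm nil}=u^jT'$ with $T'\not\equiv0$ modulo $u$. Then $T'$ commutes with all $\nabla_v$, so its reduction modulo $u$ commutes with $\cK_\gamma$. As $\cE_\gamma/u\cE_\gamma$ is free of rank one, this reduction is a nonzero nilpotent element of $\cK_\gamma$, a contradiction.
\end{proof}

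Primitive forms and their Frobenius manifolds are defined in terms of the polarized VSHS \cite{Sai,Bar}. In the symplectic case, those of the orbifold and of the resolution therefore correspond, after rescaling the pairings.

\appendix
\section{Constructions of the Comparisons}

We prove Proposition \ref{prop:geom}.

\subsection{Resolutions by jets}
By Jouanolou's lemma \cite{Jou}, there is a torsor $q\colon J\to Y$ under a vector bundle such that $J$ is affine. For a vector bundle $F$ on $Y$, let $\cJ(F)$ be the completed pull-back to $J$ of its bundle of infinite jets. It carries the flat Grothendieck connection $\nabla^J$. Put
\[
\bR F=\big(\Gamma(J,\Omega_J^\bullet\otimes\cJ(F)),\ \nabla^J\big).
\]
The formal Poincar\'e lemma and the Poincar\'e lemma along the fibres of $q$ show that $q_*(\Omega^\bullet_J\otimes\cJ(F))$ resolves $F$. Its terms are acyclic because $J$ is affine, so $\bR F$ computes $H^\bullet(Y,F)$. The same holds over each affine open $U\subset Y$, with $J$ replaced by $q^{-1}U$.

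Multilinear differential operators act on these resolutions. In particular, the complexes $\bR(\mathcal Hom(F,F'))$ make bounded complexes of vector bundles into a dg enhancement of $D^b(\operatorname{coh}Y)$. It is $A^G$-linear through the jets of global functions. Using $\bR$ in place of the Dolbeault resolution also gives an \emph{algebraic} geometric calculus $\big(\bR(\wedge^\bullet T_Y)[1],\bR\Omega_Y^{-\bullet}\big)$.

To compare it with the Dolbeault one, let $\bR^\infty F$ be the complex of smooth forms on $J$ with values in $\cJ(F)$. There are maps
\[
\bR F\longrightarrow\bR^\infty F\longleftarrow\cA^{0,\bullet}(Y,F),
\]
the second being Taylor expansion in the holomorphic directions. Both respect differential operators. The second is a quasi-isomorphism, by the same two Poincar\'e lemmas, and the first induces the map from algebraic to analytic cohomology.

The complexes $(\wedge^\bullet T_Y,[w,-])$ and $(\Omega_Y^\bullet,dW_Y\wedge)$ have coherent cohomology sheaves with proper support. By GAGA, their algebraic and analytic hypercohomologies agree. So both maps give strict comparisons, and from now on we use the algebraic calculus.

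\subsection{Fibrewise Hochschild complexes}
Let $\cF$ be the $\cO_J$-linear category with objects $0,\dots,n$ and morphism sheaves $\cJ(\cO(j-i))$. Let $\cF_0=\cJ(\cO)$ be the endomorphism algebra of the object $0$. Locally $\cF_0\cong\cO_J[[y_1,\dots,y_n]]$.

Consider the normalized $\cO_J$-multilinear cochains of $\cF$ that are differential operators in $y$, and the normalized chains formed with completed tensor products over $\cO_J$. Apply $\Gamma(J,\Omega_J^\bullet\otimes-)$ and add $\nabla^J$ to the differentials. This gives complexes $\g^\fib(\cF)$ and $M^\fib(\cF)$, and likewise for $\cF_0$. There are maps
\begin{equation}\label{eq:four}
\g(\cC)\longleftarrow\g^\fib(\cF)\longrightarrow\g^\fib(\cF_0),\qquad
M(\cC)\longrightarrow M^\fib(\cF)\longleftarrow M^\fib(\cF_0).
\end{equation}
From left to right, they are multilinear extension over forms, restriction, multiplication of forms, and inclusion.

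The formulas for $b,B,L,I$ make sense fibrewise, and these maps intertwine them. The third map has dense image, so Getzler's identities hold fibrewise by continuity. This remains true with $s$ adjoined. Hence all of Section 2 applies to the fibrewise calculi.

\begin{lem}\label{lem:four}
Under the hypothesis of Proposition \ref{prop:geom}, the four maps \eqref{eq:four} are quasi-isomorphisms. They therefore give strict comparisons.
\end{lem}

\begin{proof}
Filter by the degree of forms on $J$. Locally on $J$ all objects of $\cF$ are isomorphic, so restriction and inclusion are locally quasi-isomorphisms. The sheaves involved are acyclic for a finite affine cover of the affine variety $J$, so these two maps are quasi-isomorphisms globally. The same reasoning applies to the fibrewise Hochschild--Kostant--Rosenberg (HKR) maps
\[
\bR(\wedge^\bullet T_Y)[1]\longrightarrow\g^\fib(\cF_0),\qquad M^\fib(\cF_0)\longrightarrow\bR\Omega_Y^{-\bullet}.
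\]

The map $M(\cC)\to M^\fib(\cF)$ is also defined over each affine open $U\subset Y$, compatibly with restriction. Both sides satisfy \v Cech descent for a finite affine cover of $Y$. For the left side, which is the Hochschild complex of the category of perfect complexes, this is Keller's Mayer--Vietoris theorem \cite[\S5]{K1}. Over affine $U$, the algebra $\cO(U)$ maps to $\cC$ by a Morita equivalence, and our map becomes the HKR map of $\cO(U)$. So $M(\cC)\to M^\fib(\cF)$ is a quasi-isomorphism. This also proves the formula for $\hh_j(\cC)$ in Proposition \ref{prop:geom}.

Finally, let $c\in M^\fib(\cF_0)$ be a cycle representing the volume form. On the first page of the filtration above, cap product with $c$ is contraction of polyvector fields with the volume form, up to nonzero constants. So it is bijective on cohomology, for $\cF_0$ and hence for $\cF$. Let $c'\in\hh_n(\cC)$ correspond to $c$. Then the composite
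\[
H^{k-1}(\g^\fib(\cF))\longrightarrow\hh^k(\cC)\xrightarrow{\ \cap\,c'\ }\hh_{n-k}(\cC)
\]
is bijective. The second arrow is thus a surjection between isomorphic finitely generated $A^G$-modules, so it is bijective. Hence the first arrow is bijective too.
\end{proof}

\subsection{Formality and the connection}
For $\C[[y_1,\dots,y_d]]$, let $\cU$ be Kontsevich's $L_\infty$ morphism from polyvector fields to normalized polydifferential cochains \cite{Kon}. Let $\cV$ be Shoikhet's morphism of $L_\infty$ modules from completed normalized chains to forms \cite{Sho}. We use the following properties; see also \cite{Dol,CFW}.
\begin{enumerate}
\item[(F1)] $\cU_k$ and $\cV_k$ have degrees $1-k$ and $-k$, and $\cU_1$, $\cV_0$ are the HKR maps.
\item[(F2)] They are $\mathrm{GL}_d$-equivariant sums over graphs, with weights independent of $d$. An edge issuing from a polyvector field pairs one of its indices with a derivative. The only other edges issue from the central vertex of $\cV$, and each contributes $\sum_idy_i\,\p_{y_i}$.
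\item[(F3)] $\cU_k$ for $k\ge2$, and $\cV_k$ for $k\ge1$, vanish if one argument is a linear vector field. For $k\ge2$, $\cU_k$ vanishes if all arguments are vector fields.
\item[(F4)] $\cV$ intertwines $B$ with the de Rham differential \cite[Theorem 3]{Wil}.
\end{enumerate}

We globalize as in \cite{Dol}. Since $J$ is affine, we can choose an isomorphism $\cF_0\cong\widehat{\operatorname{Sym}}(q^*\Omega_Y^1)$. In a local frame $\nabla^J=d+\Theta$, where $\Theta$ is a Maurer--Cartan one-form with values in formal vector fields. A change of frame conjugates $\Theta$ and adds a linear term. So by (F2) and (F3), the twists of $\cU$ and $\cV$ by $\Theta+w$ are globally defined.

The push-forward of $\Theta+w$ under $\cU$ is $\Theta+w$. Indeed, the higher terms in $\Theta$ alone vanish by (F3), and those involving $w$ have negative arity by (F1). We obtain an $L_\infty$ morphism $f$ from the geometric calculus to the fibrewise calculus of $\cF_0$. For each family $\gamma$ we also obtain
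\[
\Phi_\gamma=\sum_{k\ge0}\frac1{k!}\,\cV_k(\Theta+w+\gamma,\dots,\Theta+w+\gamma;\,-).
\]
By (F4), it is a chain map from $\big(M^\fib(\cF_0)^c[[u]]\hot R,D_{f(\gamma)}\big)$ to $\big(\bR\Omega_Y^{-\bullet}[[u]]\hot R,D_\gamma\big)$.

The sums converge, because each $\Theta$ raises the form degree on $J$, each $w$ lowers the total degree by two, and each $\gamma$ raises the order in $\m$. The leading terms for these filtrations are the HKR maps, so $f$ and $\Phi_\gamma$ are quasi-isomorphisms. By (F1), $f(\gamma^\lambda)=f(\gamma)^\lambda$ and $\rho\Phi_\gamma=\Phi_{\gamma^\lambda}\rho$.

It remains to treat the connection. Repeat the construction with $d=n+1$ and $y_{n+1}=s$, and with $\tilde\gamma$ in place of $\gamma$. None of $\Theta$, $w$, $\tilde\gamma$ contains $\p_s$. By (F2), a derivative in $s$ can therefore arise only from an edge at the central vertex, and it then comes with a factor $ds$. Hence
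\[
f(\tilde\gamma)=\widetilde{f(\gamma)},\qquad p\circ\Phi_{\tilde\gamma}=\Phi_\gamma\circ p.
\]
Equivariance under rescaling of $s$ shows that each $\cV_k$ preserves the total degree in $s$ and $ds$. So $\Phi_{\tilde\gamma}$ is a chain map between the complexes $\widetilde P$ that lifts $\Phi_\gamma$. By Lemma \ref{lem:hor}, $\Phi_\gamma$ intertwines the connections, and $f$ is a comparison. Together with Lemma \ref{lem:four} and the first subsection, this proves Proposition \ref{prop:geom}. \qed

\end{document}
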